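\documentclass[12pt]{amsart}

\usepackage{amssymb, enumerate, hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{rems}[theorem]{Remarks}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\Lap{\mathcal{L}}
\def\LL{\mathcal{L}L^1}

\begin{document}

\baselineskip=17pt

\title[A direct proof of a Katznelson--Tzafriri theorem]{A direct proof of the continuous-parameter Katznelson--Tzafriri theorem for algebras of analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Katznelson--Tzafriri theorem of Batty and Seifert for semigroup generators with a bounded calculus for the analytic Besov algebra, or for a larger algebra. It consists of splitting one Cauchy integral into two parts. The same argument bounds $\limsup_{t\to\infty}\|T(t)f(A)\|$ by a multiple of the supremum of $|f|$ on the imaginary spectrum of $A$.
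\end{abstract}

\maketitle

\section{Introduction}

The theorem of Katznelson and Tzafriri \cite{KT86}, dating from 1986, says that $\|T^nf(T)\|\to0$ whenever $T$ is a power-bounded operator and $f$ is an absolutely convergent power series which is of spectral synthesis for the part of $\sigma(T)$ on the unit circle. Esterle, Strouse and Zouakia \cite{ESZ} and V\~u \cite{Vu} found the counterpart for a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ with generator $-A$. There $f$ is the Laplace transform of an integrable function, the relevant set is $\sigma(A)\cap i\R$, and the conclusion is that $\|T(t)f(A)\|\to0$. The history of these results is described in \cite{BSsurvey}.

For general semigroups the hypothesis of spectral synthesis cannot be relaxed; see \cite[Section 8]{CNV}. On Hilbert spaces it is enough for $f$ to be zero on the set in question, as L\'eka \cite{Lek} showed for single operators and Seifert \cite{Sei} for semigroups. Batty and Seifert then replaced the Hilbert space structure by the assumption of a bounded functional calculus for analytic Besov functions, first in the discrete case \cite{BSdisc} and then for $C_0$-semigroups \cite{BS}. The following is \cite[Theorem 1.2]{BS}. It concerns the Besov algebra $\B$ on the open right half-plane $\C_+$, whose functional calculus was developed by Batty, Gomilko and Tomilov \cite{BGT,BGT2}.

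\begin{theorem}[Batty, Seifert] \label{KTB}
Suppose that $-A$ generates a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on a complex Banach space, and that $A$ admits a bounded $\B$-calculus. If $f\in\B$ is zero on $\sigma(A)\cap i\R$ and $f(z)\to0$ as $|z|\to\infty$ in $\C_+$, then
\[
\lim_{t\to\infty}\|T(t)f(A)\|=0.
\]
\end{theorem}

A version for larger algebras is given in \cite[Theorem 2.1]{BS}. The proof in that paper passes to the limit isometric semigroup, extends it to a group, and uses Arveson's spectral subspaces to reduce to bounded generators. For these it builds a calculus of continuous functions, by means of the resolvent characterisation of the $\B$-calculus and results of Cojuhari and Gomilko \cite{CG}. This yields strong convergence. Norm convergence is then obtained from an induced semigroup on a space of operators and an approximate unit.

The purpose of this paper is to prove both results without any of those steps. Up to an error which tends to zero in $\B$, the function $e^{-tz}f(z)$ is a Cauchy integral over the imaginary axis with kernel $t^{-1}(z+t^{-1}-i\beta)^{-2}$. The part of the integral where $|f(i\beta)|<c$ has $\B$-norm $O(c)$, uniformly in $t$. The remaining part is taken over a compact subset of the resolvent set of $A$, so the corresponding operator has norm $O(1/t)$.

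The ingredients have precedents. The estimate for Cauchy integrals in Lemma~\ref{lem}(a) below is due to Batty, Gomilko and Tomilov, who used it in the proof of \cite[Theorem 6.1]{BGT2}, and the proof of Lemma~\ref{lem}(c) is a truncated form of their reproducing formula \cite[Proposition 2.20]{BGT}. Both take only a few lines, and we prove them in full. Integrating the squared resolvent at distance $1/t$ from the axis is a familiar device from the work of Gomilko \cite{Gom} and of Shi and Feng \cite{SF} on boundedness of semigroups; see also \cite{Tom} for resolvent integrals in the study of strong stability. Chill and Tomilov \cite[Theorem 5.2]{CT} gave a direct Fourier-analytic proof of the classical theorem, in which spectral synthesis supplies a decomposition of $f$ into a small part and a part supported away from the spectrum. Our observation is that, in the presence of a $\B$-calculus, it suffices to cut the boundary function along a level set of $|f|$.

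Section~\ref{setting} contains the definitions and the statement of Theorem~\ref{KTA}, which includes both results from \cite{BS}. We prove it in Section~\ref{proof}, and we record the consequences for Hilbert spaces in Section~\ref{exs}.

\section{The setting and the main result} \label{setting}

For a holomorphic function $f$ on $\C_+$, put
\[
m_f(s):=\sup_{\beta\in\R}|f'(s+i\beta)|\quad(s>0),\qquad
\|f\|_\B:=\|f\|_\infty+\int_0^\infty m_f(s)\,ds.
\]
The space $\B$ consists of those $f$ for which $m_f$ is integrable. We need only its most basic properties \cite[Section 2.2]{BGT}: its elements are bounded and extend continuously to $\overline{\C_+}$, and it is a Banach algebra under $\|\cdot\|_\B$. We write $f^b(\beta):=f(i\beta)$ for the boundary function, and
\[
\B_{00}:=\{f\in\B : f^b\in C_0(\R)\}.
\]

For $t>0$ the function $u_t(z):=e^{-tz}$ is in $\B$, with norm $2$. If $\Lap h$ is the Laplace transform of $h\in L^1(\R_+)$, then $m_{\Lap h}(s)\le\int_0^\infty te^{-st}|h(t)|\,dt$, and therefore
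\begin{equation} \label{lap}
\|\Lap h\|_\B\le2\|h\|_1.
\end{equation}
By the Riemann--Lebesgue lemma, the space $\LL$ of these transforms is contained in $\B_{00}$. For $\lambda\in\C_+$, the function $r_\lambda(z):=(\lambda+z)^{-1}$ is the transform of $t\mapsto e^{-\lambda t}$, so \eqref{lap} shows that $\lambda\mapsto r_\lambda$ is continuous from $\C_+$ to $\B$.

Throughout, $\A$ denotes a Banach algebra satisfying $\B\subseteq\A\subseteq H^\infty(\C_+)$, both inclusions being continuous. Suppose that $-A$ generates a bounded $C_0$-semigroup on a complex Banach space $X$. A \emph{bounded $\A$-calculus} for $A$ is a bounded algebra homomorphism $\Phi:\A\to L(X)$ with $\Phi(r_\lambda)=(\lambda+A)^{-1}$ for all $\lambda\in\C_+$. Given such a calculus, we write $f(A):=\Phi(f)$.

Any function in the closure of $\B_{00}$ in $\A$ is a uniform limit of functions in $\B_{00}$, so it too extends continuously to $\overline{\C_+}$. In the following statement a supremum over the empty set is taken to be $0$.

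\begin{theorem} \label{KTA}
Suppose that $-A$ generates a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on $X$, and that $\Phi$ is a bounded $\A$-calculus for $A$. Let $M$ be the norm of $\Phi$ as a map from $\B$ to $L(X)$. Then every $f$ in the closure of $\B_{00}$ in $\A$ satisfies
\begin{equation} \label{main}
\limsup_{t\to\infty}\|T(t)f(A)\|\le 2eM\sup_{z\in\sigma(A)\cap i\R}|f(z)|.
\end{equation}
In particular, $\lim_{t\to\infty}\|T(t)f(A)\|=0$ if $f$ lies in the closure of $\LL$ in $\A$ and is zero on $\sigma(A)\cap i\R$.
\end{theorem}

The last assertion is \cite[Theorem 2.1]{BS}. Theorem~\ref{KTB} follows from \eqref{main} with $\A=\B$, because the functions considered there belong to $\B_{00}$. Thus the density of $\LL$ in $\B_{00}$, which is used in \cite{BS} for this deduction, is not needed.

\section{The proof of Theorem \ref{KTA}} \label{proof}

For $\alpha>0$ and $\varphi\in L^\infty(\R)$, define a holomorphic function by
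\[
(Q_\alpha\varphi)(z):=\frac{\alpha}{2\pi}\int_\R\frac{\varphi(\beta)}{(z+\alpha-i\beta)^2}\,d\beta,\qquad z\in\C_+.
\]
We need one lemma, which involves only scalar functions.

\begin{lemma} \label{lem}
Let $\alpha>0$.
\begin{enumerate}[\rm(a)]
\item If $\varphi\in L^\infty(\R)$, then $Q_\alpha\varphi\in\B$ and $\|Q_\alpha\varphi\|_\B\le2\|\varphi\|_\infty$.
\item If $g$ is bounded and continuous on $\overline{\C_+}$ and holomorphic on $\C_+$, then $(Q_\alpha g^b)(z)=-\alpha g'(z+\alpha)$ for $z\in\C_+$.
\item If $f\in\B$ and $f_\alpha(z):=f(z+\alpha)-\alpha f'(z+\alpha)$, then $f_\alpha\in\B$, and $\|f-f_\alpha\|_\B\to0$ as $\alpha\to0+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) When $\operatorname{Re}z=s>0$, we have
\[
\int_\R\frac{d\beta}{|z+\alpha-i\beta|^2}=\frac{\pi}{s+\alpha},\qquad
\int_\R\frac{d\beta}{|z+\alpha-i\beta|^3}=\frac{2}{(s+\alpha)^2}.
\]
Using the first identity for $Q_\alpha\varphi$ and the second for its derivative, we obtain
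\[
\|Q_\alpha\varphi\|_\B\le\left(\frac12+\frac{2}{\pi}\int_0^\infty\frac{\alpha\,ds}{(s+\alpha)^2}\right)\|\varphi\|_\infty
=\left(\frac12+\frac2\pi\right)\|\varphi\|_\infty\le2\|\varphi\|_\infty.
\]

(b) Apply Cauchy's formula for $g'(z+\alpha)$ on the half-disc $\{\zeta\in\C_+:|\zeta|<R\}$, and let $R\to\infty$. The diameter is traversed downwards, and the semicircle contributes $O(1/R)$.

(c) The derivative of $f_\alpha(z)$ with respect to $\alpha$ is $-\alpha f''(z+\alpha)$, so
\[
f(z)-f_\alpha(z)=\int_0^\alpha vf''(z+v)\,dv=4\int_0^{\alpha/2}sf''(z+2s)\,ds.
\]
For $s>0$, the function $g(z):=f'(z+s)$ is bounded on $\overline{\C_+}$ by Cauchy's inequality, and $\|g^b\|_\infty=m_f(s)$. By (a) and (b), the function $z\mapsto sf''(z+2s)=-(Q_sg^b)(z)$ has $\B$-norm at most $2m_f(s)$. Differentiating and taking suprema under the integral sign, and using Tonelli's theorem, we find that
\begin{equation} \label{err}
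\|f-f_\alpha\|_\B\le8\int_0^{\alpha/2}m_f(s)\,ds.
\end{equation}
Since $m_f$ is integrable, this proves (c).
\end{proof}

We also use the standard fact that
\begin{equation} \label{sg}
\Phi(u_t)=T(t),\qquad t>0,
\end{equation}
and we include the argument. The maps $h\mapsto\Phi(\Lap h)$ and $h\mapsto\int_0^\infty h(s)T(s)\,ds$ (a strong integral) are bounded and linear from $L^1(\R_+)$ to $L(X)$. They agree on the functions $s\mapsto e^{-\lambda s}$, $\lambda\in\C_+$, whose span is dense, so they are equal. The choice $h(s)=e^{t-s}1_{(t,\infty)}(s)$, for which $\Lap h=u_tr_1$, gives $\Phi(u_t)(1+A)^{-1}=T(t)(1+A)^{-1}$. As $(1+A)^{-1}$ has dense range, \eqref{sg} follows.

\begin{proof}[Proof of Theorem \ref{KTA}]
Since the semigroup, the calculus and the inclusion of $\A$ in $H^\infty(\C_+)$ are bounded, both sides of \eqref{main} depend continuously on $f$ in the norm of $\A$. We may therefore suppose that $f\in\B_{00}$. Fix $c>\sup_{z\in\sigma(A)\cap i\R}|f(z)|$, and let
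\[
K:=\{\beta\in\R:|f(i\beta)|\ge c\}.
\]
Then $K$ is compact, because $c>0$ and $f^b\in C_0(\R)$, and $iK$ does not meet $\sigma(A)$.

Let $t\ge1$, and put $\alpha:=1/t$ and $\varphi(\beta):=e^{-it\beta}f(i\beta)$. Lemma~\ref{lem}(b), applied to $g=u_tf$, gives
\[
(Q_\alpha\varphi)(z)=\alpha e^{-t(z+\alpha)}\big(tf(z+\alpha)-f'(z+\alpha)\big)=e^{-1}u_t(z)f_\alpha(z).
\]
Splitting the integral which defines $Q_\alpha\varphi$ into its parts over $K$ and $\R\setminus K$, we obtain
\[
u_tf_\alpha=\frac{e}{2\pi t}\int_K\varphi(\beta)\,r_{\alpha-i\beta}^2\,d\beta+e\,Q_\alpha(1_{\R\setminus K}\,\varphi).
\]
Here the integral over $K$ exists as a Bochner integral in $\B$, since its integrand is continuous, and it has the stated pointwise values because point evaluations are bounded on $\B$. The last term has $\B$-norm at most $2ec$, by Lemma~\ref{lem}(a). Applying $\Phi$ and using \eqref{sg}, we conclude that
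\begin{equation} \label{key}
\|T(t)f_{1/t}(A)\|\le\frac{e\|f\|_\infty}{2\pi t}\int_K\big\|(t^{-1}-i\beta+A)^{-2}\big\|\,d\beta+2eMc.
\end{equation}

Since $\sigma(A)\subseteq\overline{\C_+}$, the compact set $\{i\beta-s:\beta\in K,\ 0\le s\le1\}$ lies in the resolvent set of $A$, and so the resolvent is bounded on it. Hence the first term on the right of \eqref{key} is $O(1/t)$ as $t\to\infty$. Moreover $\|T(t)(f(A)-f_{1/t}(A))\|\to0$, by Lemma~\ref{lem}(c). Thus
\[
\limsup_{t\to\infty}\|T(t)f(A)\|\le2eMc,
\]
and \eqref{main} follows on taking the infimum over $c$.
\end{proof}

\begin{rems}
(a) The estimate \eqref{main} is optimal apart from the constant. Indeed, $g(\sigma(A))\subseteq\sigma(g(A))$ for all $g\in\B$, by \cite[Theorem 4.17]{BGT}. As in \cite[Remarks 3.4(c)]{BS}, taking $g=u_tf$ gives $|f(z)|\le\|T(t)f(A)\|$ for $f\in\B$, $z\in\sigma(A)\cap i\R$ and $t>0$, and this inequality passes to limits in $\A$. For earlier quantitative results in the contractive case on Hilbert spaces, see \cite{Sei} and \cite{Zar}.

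\smallskip
\noindent (b) Suppose that $f$ lies in the closure of $\B$ in $\A$ and is zero on $\sigma(A)\cap i\R$, with no condition at infinity. For $g\in\LL$, Theorem~\ref{KTA} applies to $fg$, so $\|T(t)f(A)g(A)\|\to0$. Taking $g=r_1$ and using the density of the domain of $A$, we see that $T(t)f(A)\to0$ strongly. These are the statements in \cite[Remarks 3.4(a)]{BS}.
\end{rems}

\section{Examples} \label{exs}

If $-A$ generates a bounded $C_0$-semigroup on a Hilbert space, the existence of a calculus is automatic. For $\B$ this is shown in \cite[Section 4]{BGT}. Building on \cite{ALM}, Arnold, Le Merdy and Zadeh \cite{ALMZ} obtained a bounded calculus for a Banach algebra $\A_S(\C_+)$ which, once the constants are adjoined, lies between $\B$ and $H^\infty(\C_+)$ with continuous inclusions. The closure of $\LL$ in this algebra is denoted by $\A_{0,S}(\C_+)$. Combining these existence results with Theorem~\ref{KTA}, we recover \cite[Corollaries 1.3 and 4.1]{BS}.

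\begin{corollary}
Suppose that $-A$ generates a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on a Hilbert space. If $f$ belongs to $\B_{00}$ or to $\A_{0,S}(\C_+)$ and is zero on $\sigma(A)\cap i\R$, then $\|T(t)f(A)\|\to0$ as $t\to\infty$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{ALM} L. Arnold and C. Le Merdy, \emph{Functional calculus for a bounded $C_0$-semigroup on Hilbert space}, arXiv:2012.04440.

\bibitem{ALMZ} L. Arnold, C. Le Merdy and S. Zadeh, \emph{$S^1$-bounded Fourier multipliers on $H^1(\R)$ and functional calculus for semigroups}, arXiv:2203.16829.

\bibitem{BGT} C. Batty, A. Gomilko and Yu. Tomilov, \emph{A Besov algebra calculus for generators of operator semigroups and related norm-estimates}, Math. Ann. 379 (2021), 23--93.

\bibitem{BGT2} C. Batty, A. Gomilko and Yu. Tomilov, \emph{The theory of Besov functional calculus: developments and applications to semigroups}, J. Funct. Anal. 281 (2021), 109089.

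\bibitem{BSdisc} C. Batty and D. Seifert, \emph{A Katznelson--Tzafriri theorem for analytic Besov functions of operators}, arXiv:2201.12076.

\bibitem{BSsurvey} C. Batty and D. Seifert, \emph{Some developments around the Katznelson--Tzafriri theorem}, arXiv:2204.13411.

\bibitem{BS} C. Batty and D. Seifert, \emph{A continuous-parameter Katznelson--Tzafriri theorem for algebras of analytic functions}, Studia Math. 270 (2023), 229--239; arXiv:2204.13416.

\bibitem{CNV} M. Callewaert, L. Neyt and J. Vindas, \emph{Spectral characterizations of stable operator semigroups}, arXiv:2606.15926.

\bibitem{CT} R. Chill and Yu. Tomilov, \emph{Stability of operator semigroups: ideas and results}, in: Perspectives in Operator Theory, Banach Center Publ. 75, Polish Acad. Sci., Warsaw, 2007, 71--109.

\bibitem{CG} P. A. Cojuhari and A. M. Gomilko, \emph{On the characterization of scalar type spectral operators}, Studia Math. 184 (2008), 121--132.

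\bibitem{ESZ} J. Esterle, E. Strouse and F. Zouakia, \emph{Stabilit\'e asymptotique de certains semi-groupes d'op\'erateurs et id\'eaux primaires de $L^1(\R_+)$}, J. Operator Theory 28 (1992), 203--227.

\bibitem{Gom} A. M. Gomilko, \emph{Conditions on the generator of a uniformly bounded $C_0$-semigroup}, Funct. Anal. Appl. 33 (1999), 294--296.

\bibitem{KT86} Y. Katznelson and L. Tzafriri, \emph{On power bounded operators}, J. Funct. Anal. 68 (1986), 313--328.

\bibitem{Lek} Z. L\'eka, \emph{A Katznelson--Tzafriri type theorem in Hilbert spaces}, Proc. Amer. Math. Soc. 137 (2009), 3763--3768.

\bibitem{Sei} D. Seifert, \emph{Some improvements of the Katznelson--Tzafriri theorem on Hilbert space}, Proc. Amer. Math. Soc. 143 (2015), 3827--3838.

\bibitem{SF} D.-H. Shi and D.-X. Feng, \emph{Characteristic conditions of the generation of $C_0$ semigroups in a Hilbert space}, J. Math. Anal. Appl. 247 (2000), 356--376.

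\bibitem{Tom} Yu. Tomilov, \emph{A resolvent approach to stability of operator semigroups}, J. Operator Theory 46 (2001), 63--98.

\bibitem{Vu} Q. P. V\~u, \emph{Theorems of Katznelson--Tzafriri type for semigroups of operators}, J. Funct. Anal. 103 (1992), 74--84.

\bibitem{Zar} M. Zarrabi, \emph{Some results of Katznelson--Tzafriri type}, J. Math. Anal. Appl. 397 (2013), 109--118.

\end{thebibliography}

\end{document}
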